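\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title{Subbundles of direct images of general line bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

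\begin{abstract}
Let $f\colon Y\to X$ be a covering of degree $n$ of a curve of genus $g\ge 2$. Beauville has conjectured that $f_*L$ is stable for a general line bundle $L$ on $Y$. We do not settle the conjecture, but we prove the following partial results, with no assumption on $f$.

A subbundle of $f_*L$ that violates stability has rank and corank at least $(1-o(1))(g-1)^{1/3}n^{2/3}$. For almost all values of $\deg L$, the exponent $2/3$ can be replaced by any number smaller than $3/4$. For $k=o(\sqrt n)$, the $k$-th Segre invariant of $f_*L$ is at least $(1-o(1))k(n-k)(g-1)$.

The proofs rest on a lower bound for the codimension of twisted Brill--Noether loci that holds on every curve and is independent of its genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A covering $f\colon Y\to X$ of degree $n$ of smooth projective curves turns a line bundle $L$ on $Y$ into a vector bundle $f_*L$ of rank $n$ on $X$. By \cite{BNR}, a general vector bundle on $X$ arises in this way from a suitable covering. Beauville (\cite{B1}, \cite[Conjecture 6.5]{B2}) has conjectured that if $X$ has genus $g\ge 2$, then for \emph{every} covering and every degree the direct image of a general line bundle is stable.

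In \cite{B1} the conjecture is proved when $f$ is \'etale, when $|\chi(L)|\le g+g^2/n$, and when $n<g(\sqrt3+1)-1$. Coskun, Larson and Vogt \cite{CLV1} prove it by degeneration for a general member of each component of the Hurwitz space. For arbitrary coverings it is open (see the survey \cite{CLV2}). In particular, these results say nothing about most degrees of $L$ when $f$ is a given ramified covering and $n$ is large with respect to $g$.

This is the case that we consider. We fall short of the conjecture: what we prove is that the stability inequality holds for all subbundles whose rank or corank is smaller than a power of $n$. Let $L$ be general of given degree.

\begin{enumerate}[(a)]
\item If a proper subbundle $F\subset f_*L$ of rank or corank $k$ has $\mu(F)\ge\mu(f_*L)$, then
$$n<k\sqrt{\frac{2k}{g-1}}+2k,$$
and $k\ge (1-o(1))(g-1)^{1/3}n^{2/3}$ as $n\to\infty$ (Theorem \ref{thm:every}).
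\item Let $\sqrt n\le K\le n/8$. Among the classes of $\deg L$ modulo $n$, the proportion for which there is such a subbundle of rank $\le K$ is at most $375K^4/((g-1)n^3)$ (Theorem \ref{thm:almost}).
\item If $k^2\le n$, every subbundle $F\subset f_*L$ of rank $k$ satisfies
$$\mu(f_*L)-\mu(F)\ge (g-1)\Big(1-\frac{k^2}{n}\Big)-\frac{k-1}{2n}$$
(Theorem \ref{thm:segre}). The corresponding bound for a general vector bundle on $X$ is $(g-1)(1-k/n)$.
\end{enumerate}

The ramification and the monodromy of $f$ play no role in these statements. They extend to general vector bundles on $Y$ (Remark \ref{rem:rank}).

\smallskip

The method is to compare two estimates for the dimension of a Brill--Noether locus. Suppose that every $f_*L$ contains a subsheaf $F_L$ of rank $k$ and of large slope. Choose one of these subsheaves, and inside it a semistable bundle $V$ of small rank $\rho$ and of slope as large as possible. The existence of $V$ is guaranteed by the theorem of Hirschowitz \cite{Hi}. Now keep $V$ fixed and let $L$ move. The condition $\Hom(V,F_L)\ne0$ is determinantal and can be satisfied, so its codimension is bounded from above. It implies the condition $\Hom(V,f_*L)\neq 0$, whose codimension we bound from below. The two bounds are incompatible when $\rho k$ is sufficiently smaller than $n$.

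The lower bound is proved in \S\ref{sec:BN}. It follows from Proposition \ref{prop:raynaud}: if a semistable bundle $W$ of rank $\rho$ on a curve has sections after every twist of degree $0$, then $\chi(W)\ge \rho(3-\rho)/2$. The study of the sections of a general twist is due to Raynaud \cite{Ra}, and for $\rho\le2$ this statement is his theorem. The device of adding points one at a time to pass from a special locus to the whole Picard variety is classical in the theory of special divisors. For twisted Brill--Noether loci in general we refer to \cite{HHN}.

The comparison is carried out in \S\ref{sec:sub} and applied in \S\ref{sec:app}. There we also show that the direct images of the line bundles of given degree always depend on at least $n(g-1)-(n-3)/2$ moduli (Corollary \ref{cor:moduli}). In \S\ref{sec:ex} we discuss the sharpness of the estimates, and why they do not reach the ranks close to $n/2$.

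\bigskip

{\bf Notation and conventions.} The ground field is $\mathbb C$. Curves are smooth, connected and projective. The slope of a vector bundle $E$ is $\mu(E):=\deg E/\rk E$. A subbundle of $E$ is \emph{proper} if it is different from $0$ and $E$. A proper subbundle $F$ is \emph{destabilizing} if $\mu(F)\ge\mu(E)$.

Throughout, $f\colon Y\to X$ is a finite morphism of curves of degree $n\ge2$. The curve $X$ has genus $g\ge2$, and we set $\gamma:=g-1$. The genus of $Y$ is denoted by $g_Y$.

\section{Preliminaries on vector bundles on curves}\label{sec:prel}

We collect here the known results that enter the proofs.

\subsection{Direct images}\label{ssec:direct}

Let $L\in\Pic^{\ell}(Y)$ and write $\mu:=\mu(f_*L)$. Since $\chi(f_*L)=\chi(L)$, we have
\begin{equation}\label{eq:chi}
\ell-g_Y+1=n(\mu-\gamma).
\end{equation}
By relative duality $(f_*L)^{\vee}\cong f_*(L^{-1}\otimes K_Y\otimes f^*K_X^{-1})$. So the dual of the direct image of a general line bundle is again the direct image of a general line bundle. Passing to the dual exchanges the rank and the corank of destabilizing subbundles.

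If $V$ is a semistable bundle on $X$, then $f^*V$ is semistable (\cite[Lemma 3.2.2]{HL}).

\subsection{Maximal subbundles}

\begin{thm}[Hirschowitz \cite{Hi}, see also \cite{CH}]\label{thm:hirsch}
Let $F$ be any vector bundle of rank $k$ on $X$ and let $1\le\rho\le k$. Then $F$ has a subbundle $V$ of rank $\rho$ such that
$$\rho\deg F-k\deg V\le \rho(k-\rho)\gamma+k-1.$$
\end{thm}

The inequality can be rewritten as
\begin{equation}\label{eq:hirsch}
\mu(V)\ge\mu(F)-\gamma+\frac{\gamma\rho}{k}-\frac{k-1}{\rho k}.
\end{equation}

\subsection{Families}

\begin{lem}\label{lem:det}
Let $T$ be an irreducible variety and let $\cG$ be a vector bundle on $X\times T$. Assume that $\chi(\cG_t)\ge -m$ for some real number $m\ge0$. Then the closed set $\{t\in T\ |\ h^0(\cG_t)>0\}$ is either empty or of codimension at most $m+1$.
\end{lem}

\begin{proof}
Locally on $T$, the cohomology of $\cG_t$ is computed by a map $\OO_T^a\to\OO_T^b$ with $a-b=\chi(\cG_t)$. The set in question is the locus where this map is not injective. If $a>b$, it is the whole of $T$. Otherwise each of its components has codimension at most $b-a+1$ (\cite[Ch.~II]{ACGH}).
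\end{proof}

Fix $\ell\in\Z$ and $1\le k<n$. By the properness of the relative Quot scheme, the maximal degree of a subsheaf of rank $k$ of $f_*L$ is an upper semicontinuous function of $L\in\Pic^{\ell}(Y)$. We denote by $e_k$ its value at a general point.

\begin{lem}\label{lem:family}
There exist an irreducible variety $T$, a dominant morphism with finite fibers $T\to\Pic^{\ell}(Y)$, $t\mapsto L_t$, and a vector bundle $\cF$ on $X\times T$, such that $\cF_t$ is a subsheaf of $f_*L_t$ of rank $k$ and degree $e_k$ for every $t\in T$.
\end{lem}

\begin{proof}
Let $\cP$ be a Poincar\'e bundle on $Y\times\Pic^{\ell}(Y)$. Consider the relative Quot scheme of $(f\times\mathrm{id})_*\cP$ that parametrizes the quotients whose kernel has rank $k$ and degree $e_k$. It dominates $\Pic^{\ell}(Y)$, so it contains an irreducible locally closed subvariety $T$ that dominates $\Pic^{\ell}(Y)$ with finite fibers. Let $\cF$ be the universal kernel on $X\times T$. It is flat over $T$ and its restrictions to the fibers are locally free, hence it is a vector bundle.
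\end{proof}

\section{Twisted Brill--Noether loci}\label{sec:BN}

In this section $W$ is a semistable bundle of rank $\rho$ on $Y$. We bound the dimension of the closed sets
$$Z_{\ell}(W):=\{L\in\Pic^{\ell}(Y)\ |\ h^0(W\otimes L)>0\}.$$
The covering $f$ is used only in Corollary \ref{cor:codim}.

\subsection{Sections of a general twist}

For a general $L\in\Pic^{\ell}(Y)$ we set
$$a(\ell):=h^0(W\otimes L),\qquad b(\ell):=h^1(W\otimes L),$$
and we write
$$\delta(\ell):=a(\ell)-a(\ell-1),\qquad x(\ell):=\mu(W)+\ell-g_Y+1.$$
By Riemann--Roch we have
\begin{equation}\label{eq:RR}
a(\ell)-b(\ell)=\rho\, x(\ell),\qquad b(\ell-1)-b(\ell)=\rho-\delta(\ell).
\end{equation}

\begin{lem}\label{lem:convex}
For every $\ell\in\Z$:
\begin{enumerate}
\item $0\le\delta(\ell)\le\delta(\ell+1)\le\rho$;
\item if $\delta(\ell)>0$ and $x(\ell)<1$, then $\delta(\ell)<\delta(\ell+1)$;
\item if $\delta(\ell+1)<\rho$ and $x(\ell)>-1$, then $\delta(\ell)<\delta(\ell+1)$.
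\end{enumerate}
\end{lem}

\begin{proof}
(i) For a line bundle $L$ on $Y$, let $W_L\subseteq W$ be the saturation of the image of the evaluation map $H^0(W\otimes L)\otimes L^{-1}\to W$. For a general $y\in Y$ we have
$$\rk W_L=h^0(W\otimes L)-h^0(W\otimes L(-y)).$$
If $(L,y)$ is general, so is $L(-y)$. Hence $\rk W_L=\delta(\ell)$ for all $L$ in a dense open set $U_{\ell}\subseteq\Pic^{\ell}(Y)$. The claim follows, since $W_L\subseteq W_{L(y)}$ for all $L$ and $y$. Semistability has not been used so far.
\smallskip

(ii) Assume that $0<\delta(\ell)=\delta(\ell+1)$. We show that $x(\ell)\ge1$.

The assumption gives $W_L=W_{L(y)}$ whenever $L\in U_{\ell}$ and $L(y)\in U_{\ell+1}$. Take a general $L_0\in\Pic^{\ell}(Y)$ and general points $y_i,z_i\in Y$, and set $L_i:=L_{i-1}(y_i-z_i)$ for $i=1,\dots,g_Y$. Then all the $L_i$ belong to $U_{\ell}$, and all the bundles $L_{i-1}(y_i)=L_i(z_i)$ belong to $U_{\ell+1}$. Therefore $W_{L_0}=W_{L_{g_Y}}$. For fixed $L_0$, the bundle $L_{g_Y}$ is a general point of $\Pic^{\ell}(Y)$. So there is a nonzero subbundle $W'\subseteq W$ such that $W_L=W'$ for a general $L$ of degree $\ell$.

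For such an $L$ every section of $W\otimes L$ lies in $W'\otimes L$, and $W'\otimes L$ is generically generated by global sections. Twisting by general effective divisors, we see that the latter property holds for a general line bundle of any degree $\ell'\ge\ell$. By the proof of (i) applied to $W'$, the general value of $h^0(W'\otimes L)$ increases by $\rk W'$ from degree $\ell'-1$ to degree $\ell'$, for all $\ell'\ge\ell$. So the general value of $h^1(W'\otimes L)$ is the same in all degrees $\ge \ell-1$. It is zero in large degree, hence it is zero in degree $\ell-1$. This gives $\mu(W')+\ell-1\ge g_Y-1$. As $W$ is semistable, $\mu(W)\ge\mu(W')$, and we obtain $x(\ell)\ge1$.
\smallskip

(iii) Let $a^*,\delta^*,x^*$ be the functions attached to the semistable bundle $W^{\vee}\otimes K_Y$. By Serre duality $a^*(-\ell)=b(\ell)$. Hence $\delta^*(-\ell)=\rho-\delta(\ell+1)$ by \eqref{eq:RR}, and moreover $x^*(-\ell)=-x(\ell)$. So the claim is (ii) for $W^{\vee}\otimes K_Y$ in degree $-\ell$.
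\end{proof}

\begin{prop}\label{prop:raynaud}
If $Z_{\ell}(W)=\Pic^{\ell}(Y)$, then $x(\ell)\ge\dfrac{3-\rho}{2}$.
\end{prop}

\begin{proof}
Since $(3-\rho)/2\le1$, we may assume that $x(\ell)<1$. Let $j\ge0$ be the integer such that $m:=\ell+j$ satisfies $0\le x(m)<1$. We estimate $b(m-1)$ in two ways.

By assumption $a(\ell)>0$. The function $a$ vanishes in very negative degrees and $\delta$ is nondecreasing, so $\delta(\ell)\ge1$. By Lemma \ref{lem:convex} (ii) we have $\delta(\ell+i)\ge i+1$ for $0\le i\le j$. In particular $a(m-1)\ge j(j+1)/2$, and \eqref{eq:RR} gives
\begin{equation}\label{eq:lower}
b(m-1)\ge\frac{j(j+1)}2+\rho\,(1-x(m)).
\end{equation}

On the other hand $b$ vanishes in large degrees, so by \eqref{eq:RR}
$$b(m-1)=\sum_{i\ge m}(\rho-\delta(i)).$$
The nonzero terms of this sum are pairwise distinct by Lemma \ref{lem:convex} (iii), and they are at most $\rho-\delta(m)\le\rho-j-1$. Hence
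\begin{equation}\label{eq:upper}
b(m-1)\le\frac{(\rho-j-1)(\rho-j)}2=\frac{j(j+1)}2+\frac{\rho(\rho-2j-1)}{2}.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper} we get $2-2x(m)\le\rho-2j-1$. This is the statement, because $x(\ell)=x(m)-j$.
\end{proof}

\subsection{The codimension bound}

\begin{thm}\label{thm:codim}
If $Z_{\ell}(W)$ is not empty, then
$$\codim Z_{\ell}(W)\ge \frac{3-\rho}{2}-x(\ell).$$
\end{thm}

\begin{proof}
For a nonempty irreducible closed set $Z\subseteq\Pic^{\ell}(Y)$, let $Z+Y$ be the set of the bundles $L(y)$ with $L\in Z$ and $y\in Y$. It is closed and irreducible, and it contains all the translates $Z+y$. If it has the same dimension as $Z$, then these translates coincide. In that case $Z$ is invariant under $\Pic^0(Y)$, so $Z=\Pic^{\ell}(Y)$.

If $Z\subseteq Z_{\ell}(W)$, then $Z+Y\subseteq Z_{\ell+1}(W)$. Thus, if $Z_{\ell}(W)$ has codimension $c$, we have $Z_{\ell+c}(W)=\Pic^{\ell+c}(Y)$. Proposition \ref{prop:raynaud} then gives $x(\ell)+c\ge(3-\rho)/2$.
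\end{proof}

\begin{cor}\label{cor:codim}
Let $V$ be a semistable bundle of rank $\rho$ on $X$ and let $\mu$ be as in \eqref{eq:chi}. If the locus $\{L\in\Pic^{\ell}(Y)\ |\ \Hom(V,f_*L)\ne0\}$ is not empty, then its codimension is at least
$$n\,(\mu(V)-\mu+\gamma)+\frac{3-\rho}2.$$
\end{cor}

\begin{proof}
By adjunction this locus is $Z_{\ell}(W)$, where $W:=f^*V^{\vee}$ is semistable of slope $-n\mu(V)$. By \eqref{eq:chi} we have $x(\ell)=n(\mu-\gamma-\mu(V))$, so the claim follows from Theorem \ref{thm:codim}.
\end{proof}

\section{Subbundles of general direct images}\label{sec:sub}

We fix $\ell\in\Z$ and $1\le k<n$, and we keep the notation $\mu$ and $e_k$ of \S\ref{sec:prel}. The next proposition is the comparison described in the introduction.

\begin{prop}\label{prop:key}
Let $\rho$ be an integer with $1\le\rho\le\min\{k,n/k\}$, and let $\nu\le e_k/k$ and $\eps\ge0$ be real numbers. Assume that every vector bundle of rank $k$ and degree $e_k$ on $X$ has a subbundle of rank $\rho$ and slope at least $\nu-\gamma+\eps$. Then
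$$n(\mu-\nu)\ge(n-\rho k)\,\eps-\frac{\rho-1}2.$$
\end{prop}

\begin{proof}
Take $T$ and $\cF$ as in Lemma \ref{lem:family}, and choose a point $t_0\in T$. Let $V_0\subseteq\cF_{t_0}$ be a subbundle as in the assumption, and let $V$ be the first term of the Harder--Narasimhan filtration of $V_0$. Then $V$ is semistable of rank $\rho'\le\rho$, and $\eps':=\mu(V)-\nu+\gamma\ge\eps$.

The set $Z:=\{t\in T\ |\ \Hom(V,\cF_t)\ne0\}$ contains $t_0$. By Riemann--Roch,
$$\chi(V^{\vee}\otimes\cF_t)=\rho'k\Big(\frac{e_k}{k}-\mu(V)-\gamma\Big)\ge-\rho'k\eps'.$$
So by Lemma \ref{lem:det} the codimension of $Z$ in $T$ is at most $\rho'k\eps'+1$. The map $T\to\Pic^{\ell}(Y)$ is dominant with finite fibers, hence the same bound holds for the image of $Z$ in $\Pic^{\ell}(Y)$.

Since $\cF_t$ is a subsheaf of $f_*L_t$, we have $\Hom(V,f_*L_t)\neq0$ for every $t\in Z$. Corollary \ref{cor:codim} therefore gives
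$$\rho'k\eps'+1\ge n(\eps'+\nu-\mu)+\frac{3-\rho'}2,$$
that is,
$$n(\mu-\nu)\ge(n-\rho'k)\,\eps'-\frac{\rho'-1}{2}.$$
To conclude, observe that $\rho'\le\rho$, that $n-\rho'k\ge n-\rho k\ge0$ and that $\eps'\ge\eps\ge0$.
\end{proof}

\begin{thm}\label{thm:segre}
Let $L$ be a general line bundle of any given degree on $Y$ and let $F\subset f_*L$ be a proper subbundle of rank $k$.
\begin{enumerate}
\item If $k^2\le n$, then
$$n\big(\mu(f_*L)-\mu(F)\big)\ge(n-k^2)\gamma-\frac{k-1}2.$$
\item If $\rho$ is an integer such that $1\le\rho\le\min\{k,n/k\}$ and $\gamma\rho^2\ge k-1$, then
$$n\big(\mu(f_*L)-\mu(F)\big)\ge(n-\rho k)\,\frac{\gamma\rho^2-k+1}{\rho k}-\frac{\rho-1}2.$$
\end{enumerate}
\end{thm}

\begin{proof}
We have $\mu(F)\le e_k/k$, and we apply Proposition \ref{prop:key} with $\nu=e_k/k$. For (i) take $\rho=k$ and $\eps=\gamma$; the assumption is then trivially satisfied. For (ii) take $\eps=(\gamma\rho^2-k+1)/(\rho k)$; the assumption is satisfied by \eqref{eq:hirsch}.
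\end{proof}

\begin{rem}
The $k$-th Segre invariant of a bundle $E$ of rank $n$ is $s_k(E):=\min_F\, kn(\mu(E)-\mu(F))$, where $F$ runs over the subbundles of rank $k$. Fix $g$ and let $n\to\infty$. For $k=o(\sqrt n)$, statement (i) gives
$$s_k(f_*L)\ge(1-o(1))\,k(n-k)\gamma,$$
while $s_k(E)\le k(n-k)\gamma+n-1$ for every $E$ by Theorem \ref{thm:hirsch}. For $k\ge\sqrt n$ and $k=o(n^{2/3})$, statement (ii) with $\rho=\lfloor n/(2k)\rfloor$ gives
$$s_k(f_*L)\ge(1-o(1))\,\frac{\gamma n^2}{4k}.$$
\end{rem}

\section{Applications to Beauville's conjecture}\label{sec:app}

\subsection{Line bundles of arbitrary degree}

\begin{thm}\label{thm:every}
Let $L$ be a general line bundle of any given degree on $Y$. Assume that $f_*L$ has a destabilizing subbundle of rank or corank $k$. Then:
\begin{enumerate}
\item $n<k\sqrt{2k/\gamma}+2k$;
\item for fixed $g$ and $n\to\infty$ one has $k\ge(1-o(1))\,\gamma^{1/3}n^{2/3}$, uniformly in $X$, $f$ and $\deg L$.
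\end{enumerate}
\end{thm}

\begin{proof}
By duality (\S\ref{ssec:direct}) we may assume that $k$ is the rank. We have $k\ge2$ by Theorem \ref{thm:segre} (i). We claim that every integer $\rho$ with $1\le\rho\le k$ and $\gamma\rho^2\ge k$ satisfies
\begin{equation}\label{eq:destab}
\frac nk\le\rho+\frac{\rho(\rho-1)}{2(\gamma\rho^2-k+1)}.
\end{equation}
This is clear if $\rho>n/k$. Otherwise it follows from Theorem \ref{thm:segre} (ii), whose left hand side is $\le0$.
\smallskip

(i) Take $\rho=\lceil\sqrt{2k/\gamma}\,\rceil$. Then $\rho\le k$, since $\sqrt{2k}\le k$ for $k\ge2$. Moreover $\gamma\rho^2-k+1>\gamma\rho^2/2$, so the last term of \eqref{eq:destab} is smaller than $1/\gamma\le1$. Hence $n/k<\sqrt{2k/\gamma}+2$.
\smallskip

(ii) By (i), $k$ tends to infinity with $n$. Fix $\eta>0$ and take $\rho=\lceil\sqrt{(1+\eta)k/\gamma}\,\rceil$, which is at most $k$ for large $n$. Then $\gamma\rho^2-k\ge\eta\gamma\rho^2/(1+\eta)$, and \eqref{eq:destab} gives
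$$\frac nk\le\sqrt{\frac{(1+\eta)k}{\gamma}}+1+\frac{1+\eta}{2\eta\gamma}.$$
Thus $\gamma n^2\le(1+\eta+o(1))k^3$. As $\eta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Line bundles of almost every degree}

Let $d:=\deg f_*L$. Twisting $L$ by the pull back of a line bundle on $X$, one sees that the existence of a destabilizing subbundle of rank $k$ for general $L$ depends only on the class of $d$ in $\Z/n\Z$.

The last term of \eqref{eq:hirsch} accounts for the integrality of $\deg V$. For most values of $d$ it can be avoided by a suitable choice of $\rho$.

\begin{thm}\label{thm:almost}
Let $K$ be a real number with $\sqrt n\le K\le n/8$. Let $\Sigma\subseteq\Z/n\Z$ be the set of the classes $d$ for which the direct image of degree $d$ of a general line bundle has a destabilizing subbundle of rank $\le K$. Then
$$\frac{|\Sigma|}{n}\le\frac{375\,K^4}{\gamma\, n^3}.$$
The same holds with corank in place of rank. In particular, this proportion tends to $0$ if $K=o(n^{3/4})$.
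\end{thm}

\begin{proof}
By duality it suffices to consider the rank. Set
$$P:=\Big\lfloor\frac n{2K}\Big\rfloor,\qquad \lambda:=\frac{\gamma P}{8K}.$$
The assumptions on $K$ give
\begin{equation}\label{eq:P}
\frac{2n}{5K}\le P\le\frac{\sqrt n}{2},\qquad \lambda\ge\frac Pn.
\end{equation}

Let $d\in\Sigma$, let $\mu=d/n$, and let $k\le K$ be such that $e_k/k\ge\mu$. If $k\le\sqrt n/2$, then $(n-k^2)\gamma>(k-1)/2$, against Theorem \ref{thm:segre} (i). So $k>P$.

By Dirichlet's approximation theorem there are integers $p$ and $q$ with $1\le q\le P$ and
\begin{equation}\label{eq:dirichlet}
|q(\mu+2\lambda)-p|<\frac1P.
\end{equation}
We claim that $q<1/(\lambda P)$.

Assume that this is not the case. Then $\eps:=p/q-\mu$ satisfies $\lambda\le\eps\le3\lambda$. Let $\rho$ be the largest multiple of $q$ that is $\le P$. We have $P/2<\rho\le P<k$ and $\rho k\le n/2$, and also
$$\eps\le\frac{3\gamma P}{8K}\le\frac{\gamma\rho}{k}.$$
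By \eqref{eq:hirsch}, every bundle of rank $k$ and degree $e_k$ has a subbundle $V$ of rank $\rho$ with
$$\deg V>\rho\Big(\mu-\gamma+\frac{\gamma\rho}k\Big)-1\ge\rho(\mu-\gamma+\eps)-1.$$
The number $\rho(\mu-\gamma+\eps)=\rho p/q-\rho\gamma$ is an integer, hence $\mu(V)\ge\mu-\gamma+\eps$. So Proposition \ref{prop:key} applies with $\nu=\mu$ and gives $(n-\rho k)\eps\le(\rho-1)/2$. But by \eqref{eq:P} we have $(n-\rho k)\eps\ge n\lambda/2\ge P/2\ge\rho/2$. This contradiction proves the claim.

For a fixed $q\le P$, the points $\mu\in\R/\Z$ that satisfy \eqref{eq:dirichlet} for some $p$ fill $q$ arcs of length $2/(qP)$. These arcs contain at most $2n/P+q$ points of the form $d/n$, and $2n/P+q\le3n/P$ because $P^2\le n$. Summing over $q<1/(\lambda P)$ and using \eqref{eq:P}, we get
$$\frac{|\Sigma|}n\le\frac3{\lambda P^2}=\frac{24K}{\gamma P^3}\le\frac{375\,K^4}{\gamma\, n^3}.\qedhere$$
\end{proof}

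\begin{rem}\label{rem:rank}
Theorems \ref{thm:segre}, \ref{thm:every} and \ref{thm:almost} hold for the direct image of a general vector bundle of rank $r$ on $Y$, with $n$ replaced by $rn$. This follows from Beauville's reduction to rank one (\cite{B1}, see also \cite[\S2.3]{CLV1}).

Indeed, let $\pi\colon Y'\to Y$ be a connected \'etale covering of degree $r$. The theorems apply to $f\circ\pi$, hence to the direct image under $f$ of the bundle $\pi_*L'$, where $L'$ is a general line bundle of any given degree on $Y'$. An upper bound for the degrees of the subbundles of given rank of the direct image is an open condition, and the stack of vector bundles of fixed rank and degree on $Y$ is irreducible.
\end{rem}

\subsection{The number of moduli of direct images}

\begin{cor}\label{cor:moduli}
For every $L_0\in\Pic^{\ell}(Y)$, the set $\{L\in\Pic^{\ell}(Y)\ |\ f_*L\cong f_*L_0\}$ has codimension at least $n\gamma-(n-3)/2$.
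\end{cor}

\begin{proof}
Let $V$ be the first term of the Harder--Narasimhan filtration of $f_*L_0$. It is semistable, of rank $\le n$ and of slope $\ge\mu$. For every $L$ in the set we have $\Hom(V,f_*L)\ne0$, so Corollary \ref{cor:codim} applies.
\end{proof}

\section{Examples and open questions}\label{sec:ex}

The examples below show that the leading terms of some of our estimates cannot be improved.

\begin{ex}[Line subbundles]
For $k=1$, Theorem \ref{thm:segre} (i) reads $s_1(f_*L)\ge(n-1)\gamma$. The integer $s_1(f_*L)$ is congruent to $\deg f_*L$ modulo $n$. Hence, by Theorem \ref{thm:hirsch}, it is the largest value that $s_1$ takes on the bundles of the same rank and degree.
\end{ex}

\begin{ex}[\'Etale coverings]
If $f$ is \'etale, then $\Pic^{\ell}(Y)$ has dimension $n\gamma+1$. So the bound of Corollary \ref{cor:moduli} is within $(n-1)/2$ of the best bound that can hold for all coverings.
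\end{ex}

\begin{ex}[The limit of the method]\label{ex:limit}
Let $N$ be a line bundle on $X$ and take $V=N^{\oplus\rho}$. Assume that $\Delta:=n(\deg N-\mu+\gamma)$ satisfies $0\le\Delta\le g_Y-1$. Then the locus of Corollary \ref{cor:codim} is a translate of the variety of effective line bundles of degree $g_Y-1-\Delta$ on $Y$. Its codimension is $\Delta+1$, whereas the expected codimension is $\rho\Delta+1$. Thus the corollary is sharp up to $(\rho-1)/2$.

The loss of the factor $\rho$ is the reason for the condition $\rho k\le n$ in Proposition \ref{prop:key}. Together with the condition $\gamma\rho^2\ge k-1$, which comes from \eqref{eq:hirsch}, it produces the exponent $2/3$.
\end{ex}

\begin{qst}
The bundle of Example \ref{ex:limit} is very special. Can the term $n(\mu(V)-\mu+\gamma)$ in Corollary \ref{cor:codim} be multiplied by a factor that grows with $\rho$, when $V$ is a maximal subbundle of a general $\cF_t$? Any such improvement would enlarge the range of ranks covered by Theorem \ref{thm:every}.
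\end{qst}

\begin{qst}
Do the direct images of the line bundles of given degree on $Y$ depend on at least $n(g-1)+1$ moduli for every covering $f$?
\end{qst}

\end{document}
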